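# Parity threats and reaction-function games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smart contracts let a player bind her action to the actions of others. Gudmundsson and Hougaard (2025) show that every finite game played through such reaction functions has an equilibrium. Their proof passes through a game tree and backward induction. This note gives a direct proof that uses neither. With three or more players, everyone promises player 1's favorite outcome. Away from that outcome, she insists that the actions have an even sum and everyone else insists on an odd sum. With two players, both play safe under the usual threat. The same reasoning yields the two accompanying theorems on supported outcomes in a few lines each.

## 1 Introduction

A smart contract can make a conditional promise binding. Gudmundsson and Hougaard (2025), henceforth GH, model such a promise as a *reaction function*, which assigns an action to each combination of the other players' actions. An outcome can be carried out when it honors all the promises at once.

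The basic theorem of GH is that equilibria always exist. It is the first of their three main results, all of which are proved here in full and under the original numbering:

1. Every game has a reaction-function equilibrium (Theorem 3.1).
2. With two players, the supported outcomes are those that give both players their maxmin payoffs or more (Theorem 3.2).
3. With four or more players, or with three who each have at least three actions, every outcome is supported (Theorem 3.3).

The idea is that a player who insists on an even sum and a player who insists on an odd sum can never both be satisfied. A third player who faces such a pair has nowhere to deviate to. One even player and at least two odd players therefore restrain everybody except the even player, and she needs no restraint if she gets her favorite outcome. Two players of each kind restrain everybody.

This removes most of the original argument. For existence, GH build a sequential game, invoke the theorem of Kuhn (1953), and translate its strategies back. They then use uniqueness of fixed points for acyclic profiles and a reduction to constant deviations. None of these steps appears below, and the equilibrium is written down without recursion. For four or more players, GH place the players on a ring and analyze runs of ones in cyclic binary strings. Here that case follows from the parity rule already used for existence.

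*Related literature.* Conditional commitment is studied by, among others, Tennenholtz (2004) and Kalai et al. (2010). Besides GH, the closest work is Bastianello and Ismail (2021), whose model is nearly the same. They also prove existence by backward induction, obtain the two-player characterization, and state the result for four or more players without a full proof.

The idea of giving one player her favorite outcome and blocking the others is theirs. They use it for three players (their Theorem 3), with nine defining rules and a five-case verification. With three players, binary actions, and target $(0,0,0)$, their profile is the one used here. The contribution of this note is to explain it by a single invariant, which removes the cases, works for every $n\ge3$, and also gives Theorem 3.3.

Aiming at a residue of the total is a standard strategy in hat-guessing puzzles (Winkler, 2001; Butler et al., 2008; Gadouleau, 2015). GH use it modulo 3 in the three-player part of Theorem 3.3. They also overwrite a profile at one outcome in several proofs, a step that Observation 1 isolates. The two-player threat is the one in both earlier papers, and I claim no novelty for it. No result from these sources is assumed below.

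*Outline.* Section 2 recalls the model. Section 3 contains the complete existence proof and states the other two theorems. Section 4 concludes. The remaining proofs are in the Appendix.

## 2 Games and definitions

### 2.1 Reaction functions

The **players** are $1,\dots,n$. Player $i$ has $m_i\ge2$ **actions**, labeled $A_i=\{0,\dots,m_i-1\}$. Her **payoff** is $u_i\colon A\to\mathbb R$, where $A=A_1\times\dots\times A_n$ is the set of **outcomes**. Her **maxmin payoff** is
$$
\underline v_i=\max_{a_i\in A_i}\ \min_{a_{-i}\in A_{-i}}u_i(a_i,a_{-i}),
$$
and an action attaining the maximum is **safe**.

A **reaction function** for $i$ is a map $R_i\colon A_{-i}\to A_i$, and a **profile** $R$ lists one for each player. Say that $i$ **follows** $R$ at $a$ if $a_i=R_i(a_{-i})$. The **fixed points** of $R$ are the outcomes at which everyone follows $R$. They form the set $\mathcal E(R)$.

### 2.2 Reaction-function equilibrium

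Player $i$ values a profile at
$$
U_i(R)=\max_{a\in\mathcal E(R)}u_i(a),\qquad\text{with }\max\emptyset=-\infty .
$$

**Definition 1.** A profile $R$ is **unambiguous** if some $a^*\in\mathcal E(R)$ has $u_i(a^*)=U_i(R)$ for all $i$. It is a **reaction-function equilibrium** if, in addition, $U_i(R_i',R_{-i})\le U_i(R)$ for every player $i$ and every reaction function $R_i'$. Such an $a^*$ is then said to be **supported**.

## 3 Which outcomes do threats support?

Take a target $a^*$ and any profile $T$ of "threats," which need not have a fixed point. Let each player keep to the target if all others do, and otherwise use her threat:
$$
R_j(a_{-j})=\begin{cases}a_j^*&\text{if }a_{-j}=a^*_{-j},\\ T_j(a_{-j})&\text{otherwise.}\end{cases}
$$
To check this profile, it is enough to look at the threats.

**Observation 1.** *The outcome $a^*$ is supported if there is a profile $T$ such that, for every player $i$ and outcome $a$,*
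$$
\text{all } j\ne i\text{ follow }T\text{ at }a\quad\Longrightarrow\quad u_i(a)\le u_i(a^*).\tag{1}
$$

*Proof.* Define $R$ as above, so that $a^*\in\mathcal E(R)$. A player $j$ who follows $R$ at $a\ne a^*$ also follows $T$ there, because $a_{-j}=a^*_{-j}$ would force $a=a^*$. By (1), no fixed point of any $(R_i',R_{-i})$ gives $i$ more than $u_i(a^*)$. Taking $R_i'=R_i$ shows that $U_i(R)=u_i(a^*)$ for all $i$, so $R$ is unambiguous. Taking $R_i'$ arbitrary shows that nobody gains by deviating. ∎

### 3.1 Equilibrium existence

Every player has the actions $0$ and $1$. Whatever the others do, she can therefore make the sum $a_1+\dots+a_n$ even or odd as she pleases.

**Theorem 3.1.** *Every reaction-function game has a reaction-function equilibrium.*

*Proof.* It suffices to find $a^*$ and $T$ satisfying (1).

If $n\ne2$, let $a^*$ maximize $u_1$. Let $T_1$ make the sum even, and let every other $T_j$ make it odd. For $i=1$, (1) holds by the choice of $a^*$. For $i\ne1$, the remaining players include player 1 and at least one more. These two never both follow $T$, so (1) holds vacuously.

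If $n=2$, let $a^*$ be a pair of safe actions. For $\{i,j\}=\{1,2\}$, let $T_j(a_i)$ minimize $u_i(a_i,\cdot)$. Whenever $j$ follows $T$ at $a$, we have $u_i(a)\le\underline v_i\le u_i(a^*)$. ∎

**Example 1 (Three players, two actions).** Suppose player 1's favorite outcome is $000$. The table lists who follows the resulting profile $R$ at each outcome.

| Outcome | 000 | 100 | 010 | 001 | 110 | 101 | 011 | 111 |
|---|---|---|---|---|---|---|---|---|
| Followers | 1, 2, 3 | 2, 3 | 3 | 2 | 1 | 1 | 1 | 2, 3 |

A deviator can reach an outcome only if both other players follow there. Players 2 and 3 can reach nothing but $000$. Player 1 can also reach $100$ and $111$, and prefers neither. ∘

**Remark 1 (Profiles without fixed points).** The proof works whenever a profile without fixed points is valued at no more than the worst outcome. The theorem itself needs a convention of this kind. In *Matching pennies*, every unambiguous profile has a loser. If her opponent's reaction is constant, she can deviate and win. Otherwise that reaction is a bijection, and she can deviate so as to leave no fixed point. Hence no equilibrium exists if both players prefer the absence of a fixed point to losing.

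The equilibrium of GH has an additional feature that is not part of the theorem: every *constant* deviation leaves exactly one fixed point. The parity profile lacks this feature. The second appendix shows that it too can be obtained without backward induction. ∘

### 3.2 Two players and the maxmin bound

The two-player argument used nothing about $a^*$ except that $u_i(a^*)\ge\underline v_i$. This condition is also necessary.

**Theorem 3.2.** *Let $n=2$. The supported outcomes are exactly those $a^*$ with $u_1(a^*)\ge\underline v_1$ and $u_2(a^*)\ge\underline v_2$.*

### 3.3 More players, no favorite needed

Player 1 had to be favored only because nobody else insisted on an even sum. With a fourth player, each parity can have two defenders. With three actions each, three players can instead insist on three different residues.

**Theorem 3.3.** *Every outcome is supported if $n\ge4$, and also if $n\ge3$ and $m_i\ge3$ for all $i$.*

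## 4 Concluding remarks

With three or more players, existence requires very little information about the game. The equilibrium above is described by one outcome and one parity bit per player, and finding it takes a single maximization of a single payoff function. Backward induction consults every payoff function and solves a maximization problem at every history.

The same economy shows that existence alone says little about plausible play. Parity threats ignore the interests of those who make them, and they need not be safe in the sense of GH. Their results on safe play and investment games address that separate question and are not revisited here.

## Appendix: Proofs

**Theorem 3.2.** *Let $n=2$. The supported outcomes are exactly those $a^*$ with $u_1(a^*)\ge\underline v_1$ and $u_2(a^*)\ge\underline v_2$.*

*Proof.* **Part I:** If both inequalities hold, the two-player threats in the proof of Theorem 3.1 satisfy (1), so $a^*$ is supported.

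**Part II:** Let $R$ support $a^*$, and let $\{i,j\}=\{1,2\}$. If $i$ switches to always playing a safe action $x$, then $(x,R_j(x))$ is a fixed point. Hence $u_i(a^*)=U_i(R)\ge u_i(x,R_j(x))\ge\underline v_i$. ∎

**Theorem 3.3.** *Every outcome is supported if $n\ge4$, and also if $n\ge3$ and $m_i\ge3$ for all $i$.*

*Proof.* Put $q=2$ if $n\ge4$ and $q=3$ if $n=3$, so that $\{0,\dots,q-1\}\subseteq A_j$ for all $j$. Let
$$
T_j(a_{-j})=\Big(j-\sum_{k\ne j}a_k\Big)\bmod q .
$$
If $j$ follows $T$ at $a$, then $\sum_k a_k\equiv j\pmod q$. After removing any one player, there remain two whose indices differ modulo $q$, and they never both follow $T$. So (1) holds vacuously for every $a^*$. ∎

## Appendix: Further remarks on Theorem 3.1

This appendix is not needed for the three theorems. It gives an equilibrium in which every constant deviation leaves exactly one fixed point. The construction adapts the trigger argument for perfect-information games that is usually credited to Mertens and Neyman (see Mertens, 1987).

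Choose $a_1^*,\dots,a_n^*$ in this order. Given the earlier choices $a^*_{<i}$ and an action $x\in A_i$, let $p^{i,x}$ minimize $u_i$ among the outcomes that begin with $(a^*_{<i},x)$. Let $a_i^*$ be an $x$ that maximizes $u_i(p^{i,x})$. Since $a^*$ begins with $(a^*_{<i},a_i^*)$,
$$
u_i(p^{i,x})\le u_i(p^{i,a_i^*})\le u_i(a^*)\qquad\text{for all } i \text{ and } x\in A_i.\tag{2}
$$

Set $R_j(a_{-j})=a_j^*$ if $a_{<j}=a^*_{<j}$. Otherwise set $R_j(a_{-j})=p_j^{k,a_k}$, where $k<j$ is the first index with $a_k\ne a_k^*$.

Everyone follows $R$ at $a^*$. At any $a\ne a^*$, the first player $k$ with $a_k\ne a_k^*$ does not follow $R$. All earlier players do, and all later players do exactly when $a=p^{k,a_k}$. Thus $\mathcal E(R)=\{a^*\}$, and the outcomes at which all $j\ne i$ follow $R$ are $a^*$ and the $p^{i,x}$ with $x\ne a_i^*$.

By (2), none of these gives $i$ more than $a^*$ does, so $R$ is an equilibrium. There is exactly one of them for each action of $i$, so every constant deviation leaves exactly one fixed point. ∎
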